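\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{propositionintro}[theoremintro]{Proposition}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathscr B}\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}\newcommand{\cQ}{\mathscr Q}
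\newcommand{\cR}{\mathscr R}\newcommand{\cT}{\mathscr T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pOS}{p^{-1}\cO_S}
\newcommand{\Dbt}{\mathfrak{Db}^{t}}
\newcommand{\rD}{\mathsf D^{\mathrm b}}
\newcommand{\rE}{\mathsf E^{\mathrm b}}
\newcommand{\IC}{\mathrm I\C}
\newcommand{\Rhom}{R\mathscr H\!om}
\newcommand{\ext}{\mathscr E\!xt}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\sh}{sh}
\newcommand{\SolE}{\Sol^{\mathrm E}}
\newcommand{\OEZ}{\cO^{\mathrm E}_Z}

\begin{document}
\title[Irregular relative Riemann-Hilbert correspondence]
{Riemann-Hilbert correspondence for irregular relative holonomic $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relative holonomic $\cD$-module, regular or not, is reconstructed from its solution complex and the Stokes structures of its infinitesimal fibres, and the resulting functor is fully faithful. This covers wild mixed twistor $\cD$-modules, as well as families with turning points or confluent singularities. It follows that the relative enhanced solution functor has a left quasi-inverse on holonomic modules. We show that on the derived category it has none, and that it is not full there.
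\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $p:Z\to S$ be a holomorphic submersion of complex manifolds, of relative dimension $n$. Put $d_S=\dim S$, and let $\cD=\cD_{Z/S}$ be the sheaf of relative differential operators. We call a coherent $\cD$-module $\cM$ \emph{holonomic} if all fibres over $S$ of its characteristic variety $\Char\cM\subset T^*(Z/S)$ are isotropic. We say that $\cM$ has \emph{fixed singularities} if $Z=X\times S$ and $\Char\cM\subset\Lambda\times S$ for a conic Lagrangian $\Lambda\subset T^*X$. The solution complex $\Sol\cM=\Rhom_\cD(\cM,\cO_Z)$ is an object of $\rD(\pOS)$.

Monteiro Fernandes and Sabbah \cite[Th.\,5]{MFS} proved that a module underlying a regular mixed twistor $\cD$-module, with KMS exponents in $\R\times\{0\}$, can be reconstructed from $\Sol\cM$, and that $\Sol$ is fully faithful on such modules. With Fiorot they later obtained an equivalence of derived categories for all regular holonomic modules with fixed singularities, first over a curve \cite{FMFS1} and then over any $S$ \cite{FMFS2}.

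When $S$ is a point, D'Agnolo and Kashiwara \cite{DK16} removed the regularity assumption. Their enhanced solution functor $\SolE$ is fully faithful on $\rD_\hol(\cD_Z)$ and has an explicit left quasi-inverse. As pointed out in \cite{MF}, their strategy does not adapt to families, because irregular relative holonomic modules are stable neither by localization nor by pullback. In addition, normal forms break down at parameters where the exponential factors degenerate.

Our aim is to determine what remains true with parameters. Reconstruction turns out to hold for all holonomic modules and to fail for complexes. The positive part rests on two statements about $\cN^\infty=\cD^\infty\otimes_\cD\cN$, where $\cD^\infty$ is the sheaf of relative differential operators of infinite order.

\begin{propositionintro}\label{P:infty}
For $\cN\in\rD_\hol(\cD)$, the natural morphism $\cN^\infty\to\Rhom_{\pOS}(\Sol\cN,\cO_Z)$ is an isomorphism.
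\end{propositionintro}

This is due to Kashiwara and Kawai \cite[Th.\,1.4.9]{KK} when $S$ is a point, and to Monteiro Fernandes \cite{MF} for fixed singularities. We follow their method, using a finiteness theorem in place of constructibility. The main new ingredient is the next result, which locates $\cN$ inside $\cN^\infty$. By an \emph{Artinian point} of $S$ we mean a quotient $A=\cO_S/\fm_s^k$, with $s\in S$ and $k\ge1$, and we write $A\otimes\cN=\cN/\fm_s^k\cN$.

\begin{propositionintro}\label{P:Hartogs}
Let $\cN$ be a holonomic $\cD$-module and let $u$ be a local section of $\cN^\infty$. Assume that, for every Artinian point $A$, the image of $u$ in $(A\otimes\cN)^\infty$ is a section of $A\otimes\cN$. Then $u$ is a section of $\cN$.
\end{propositionintro}

For each $A$, the complex $\cD_Z\otimes_\cD(A\otimes^L\cN)$ is holonomic in the absolute sense. Its enhanced solution complex is an $\R$-constructible object which records the Stokes structure of $\cN$ over $A$. We call \emph{Stokes $S$-complex} an object of $\rD(\pOS)$ endowed with an enhancement over each Artinian point (Definition~\ref{D:St}). Thus $\cN$ defines a Stokes $S$-complex $\Sol^\St\cN$. In the opposite direction, a functor $\RH^\St$ is defined by taking the morphisms to $\cO_Z$ that are tempered over each $A$.

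A module is \emph{torsion-free} if nonzero germs of $\cO_S$ act injectively on it. A subset of a complex manifold is \emph{thin} if it lies in a countable union of locally closed submanifolds of positive codimension.

\begin{theoremintro}\label{T:main}
Let $\cM,\cN$ be holonomic $\cD$-modules. There is a functorial isomorphism
\[\tag{$*$}\cN\simeq\RH^\St(\Sol^\St\cN),\]
and $\Sol^\St$ is fully faithful:
\[\tag{$**$}\Hom_\cD(\cM,\cN)\simeq\Hom_\St(\Sol^\St\cN,\Sol^\St\cM).\]
That is, a $\pOS$-linear morphism $\Sol\cN\to\Sol\cM$ comes from a $\cD$-linear one, which is then unique, if and only if it respects the Stokes structures over all Artinian points.

If $\cN$ is torsion-free, it suffices to check this over the reduced points $s\in S$. If moreover $\cN$ has fixed singularities and $S$ is connected, any set of points which is not thin suffices.
\end{theoremintro}

For regular modules the Stokes condition is automatic, so $(**)$ contains the full faithfulness statement of \cite[Th.\,5]{MFS}. For twistor modules, both regularity and the condition on the exponents disappear.

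\begin{corollaryintro}\label{C:twistor}
Let $S=\C^*$ and let $\cM,\cN$ underlie arbitrary mixed twistor $\cD$-modules on $X$. Then $(*)$ holds. A $\pOS$-linear morphism $\Sol\cN\to\Sol\cM$ comes from $\Hom_\cD(\cM,\cN)$ if and only if it respects the Stokes structures for uncountably many values of the twistor parameter.
\end{corollaryintro}

The direct relative analogue of the functor of \cite{DK16} is $\SolE\cN=\Rhom_\cD(\cN,\OEZ)$. It takes values in the category $\rE(\pOS)$ of enhanced ind-sheaves with an action of $\pOS$.

\begin{corollaryintro}\label{C:enhanced}
The restriction of $\SolE$ to $\Mod_\hol(\cD)$ has a left quasi-inverse, defined on all of $\rE(\pOS)$. In particular, $\SolE\cN$ determines the holonomic module $\cN$. A morphism $\Sol\cN\to\Sol\cM$ comes from $\Hom_\cD(\cM,\cN)$ if and only if it lifts to a morphism $\SolE\cN\to\SolE\cM$.
\end{corollaryintro}

One would expect the same for complexes. This is false, so the theorem of D'Agnolo and Kashiwara does not extend to families in its derived form.

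\begin{theoremintro}\label{T:counter}
Let $X=S=\C$ and $Z=X\times S$. Consider the torsion-free modules with fixed singularities
\[\cB=\cD/\cD x,\qquad \cM=\cD/\cD\bigl(x(x\partial_x)^2+sx\partial_x-1\bigr).\]
There is a morphism $\SolE(\cM[1])\to\SolE\cB$ in $\rE(\pOS)$ which is not induced by a morphism $\cB\to\cM[1]$. Moreover, no functor defined on $\rE(\pOS)$ is a left quasi-inverse of $\SolE$ on $\rD_\hol(\cD)$.
\end{theoremintro}

Two questions are left open. We do not describe the essential image of $\Sol^\St$. Nor do we decide whether $\SolE$ itself is full on modules. By Corollary~\ref{C:enhanced}, the latter amounts to asking whether a morphism $\SolE\cN\to\SolE\cM$ is determined by the morphism it induces on solution complexes.

Propositions \ref{P:infty} and \ref{P:Hartogs} are proved in Sections \ref{S:1} and \ref{S:2}. Section \ref{S:3} introduces the functors $\Sol^\St$ and $\RH^\St$, and Section \ref{S:4} contains the proofs of the two theorems. The estimates needed for Theorem \ref{T:counter} are in the appendix.

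\section{Complements on relative holonomic modules}\label{S:1}

\subsection{Notation and preliminary results}\label{ss:prelim}
Sections \ref{S:1} and \ref{S:2} are local on $Z$. We take $Z=X\times S$ with coordinates $(x,s)$ centred at a point $z_o=(x_o,s_o)$, and we shrink $Z$ when needed. Coherent $\cD$-modules then have finite free resolutions. Coherent subquotients of holonomic modules are holonomic.

\begin{lemma}\label{L:finite}
Let $\cN$ be holonomic with $\cN_{z_o}\neq0$, and let $n+e$ be the dimension of the germ $\Lambda$ of $\Char\cN$ at $(z_o,0)$. There exist a linear map $h:T^*\C^n\to\C^n$, an analytic germ $T\subset S$ of dimension $e$, and linear coordinates $s=(s',s'')$ with $s'\in\C^e$, such that $\Lambda$ lies over $T$, the map $s'$ is finite on $T$, and $(h,s')$ is finite on $\Lambda$.
\end{lemma}

\begin{proof}
By Gabber's involutivity theorem, the fibres of $\Lambda\to S$ have dimension $\ge n$ at the general point of each component of $\Lambda$. By semicontinuity this holds at every point (this is Maisonobe's inequality, cf.\ \cite[Th.\,2.2]{Wu}). The nonempty fibres thus have pure dimension $n$.

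Choose $h$ finite on $\Lambda_{s_o}$. On a suitable representative of $\Lambda$, the map $(h,s)$ is finite and proper over a product $U\times V$ of polydiscs. Each nonempty fibre maps onto $U$, so the image is $U\times T$ with $T$ analytic of dimension $e$. Now take a projection $s'$ which is finite on $T$.
\end{proof}

We say that $\cN$ is \emph{pure of codimension $c$} at $z_o$ if the characteristic variety of every nonzero submodule of $\cN_{z_o}$ has codimension $c$ in $T^*(Z/S)$. The ring $\cD_{z_o}$ is Auslander regular, and grade equals codimension. We use two standard consequences (cf.\ \cite[App.\,IV]{Bj}).
\begin{itemize}
\item Near $z_o$, a coherent module has a finite filtration by coherent submodules whose successive quotients are pure at $z_o$.
\item If $\cN$ is pure of codimension $c$, then near $z_o$
\begin{equation}\label{E:pure}
\cN\hookrightarrow\ext^c_\cD(\cN',\cD),\quad\text{where }\cN'=\ext^c_\cD(\cN,\cD),\quad\Char\cN'\subset\Char\cN.
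\end{equation}
\end{itemize}
A torsion-free holonomic module is pure of codimension $n$. Indeed, by Lemma \ref{L:finite} and the Nullstellensatz, a submodule with $e<d_S$ is killed by a nonzero germ of $\cO_S$.

\subsection{Operators of infinite order}
Put $\cQ=\cD^\infty/\cD$. Let $\Omega\subset P^*(Z\times\C_t)$ be the open set of codirections $\eta\,dx+\zeta\,ds+dt$, with coordinates $(x,s,t,\eta,\zeta)$, and let $\omega_o$ be its origin. Let $\cE\subset\cE^\infty$ be the sheaves of microdifferential operators on $\Omega$ of finite and of infinite order, and put $\cQ^\mu=\cE^\infty/\cE$. Inverse images from $Z$ to $\Omega$ are left out of the notation.

By \cite[Ch.\,II, \S3.4]{SKK}, $\cE$ is flat over $\cD_{Z\times\C}$ and $\cE^\infty$ is faithfully flat over $\cE$. Hence $\cQ^\mu$ is flat over $\cE$, and therefore over $\cD$.

A section of $\cE^\infty$ has a symbol $\sum_{j\in\mathbb Z}a_j\tau^j$, where $a_j\in\cO_\Omega$ and $\tau$ is the symbol of $\partial_t$. The growth condition for $j\to+\infty$ says that $\sum_{j\ge0}j!\,a_jw^j$ is entire in $w$. Let $\cP^\infty$ be the sheaf $U\mapsto\cO(U\times\C_w)$ on $\Omega$, and let $\cP=\bigoplus_{j\ge0}\cO_\Omega w^j$. We get an isomorphism
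\begin{equation}\label{E:symbols}
\cQ^\mu\simeq\cP^\infty/\cP,
\end{equation}
which commutes with left multiplication by functions on $Z$.

\begin{lemma}\label{L:summand}
As a left $\cD_{z_o}$-module, $\cQ_{z_o}$ is a direct summand of $\cQ^\mu_{\omega_o}$. As a left or right $\cD$-module, $\cQ$ is flat and is a direct summand of $\cD_Z^\infty/\cD_Z$.
\end{lemma}

\begin{proof}
Send $\sum a_j\tau^j\in\cE^\infty_{\omega_o}$ to $\sum_\alpha b_\alpha\partial_x^\alpha$, where $b_\alpha(x,s)$ is the coefficient of $\eta^\alpha$ in $a_{|\alpha|}(x,s,0,\eta,0)$. By the Cauchy inequalities, this defines a retraction onto $\cD^\infty_{z_o}$, and it maps $\cE_{\omega_o}$ to $\cD_{z_o}$. It is left $\cD$-linear, since left multiplication by $\partial_{x_i}$ acts on symbols as $\tau\eta_i+\partial/\partial x_i$. This gives the first assertion and left flatness.

Discarding the terms containing $\partial_s$ gives a left linear retraction $\cD_Z^\infty\to\cD^\infty$ which maps $\cD_Z$ to $\cD$. The statements on the right follow by transposition.
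\end{proof}

It follows that $\cN\subset\cN^\infty$, and that the functors $\cN\mapsto\cN^\infty$ and
\[Q(\cN):=\cN^\infty/\cN=\cQ\otimes_\cD\cN\]
are exact. Since $\cO_S$ is central, $Q(I\cN)=IQ(\cN)$ for any coherent ideal $I\subset\cO_S$.

\subsection{Proof of Proposition \ref{P:infty}}
We use the following case of the finiteness theorem of Schapira and Schneiders \cite[Th.\,4.2]{SS}. Consider a bounded complex of free $\cD$-modules of finite rank on $X\times S$, and let $F$ be its solution or de Rham complex. Let $B\Subset X$ be an open ball whose boundary is non-characteristic for all values of the parameter. Then $Rp_!F_{B\times S}$ and $Rp_!F_{\overline B\times S}$ have $\cO_S$-coherent cohomology. We also have $F_{\overline B\times S}\simeq R\Gamma_{B\times S}F$, by \cite[Th.\,11.3.3 and Prop.\,5.4.14]{KS90}.

Put $F=\Sol\cN$. Let $q_1,q_2:X\times X\times S\to Z$ be the projections, and let $\Omega^n_{q_1}$ be the sheaf of relative $n$-forms for $q_1$. The relative Poincar\'e lemma gives $\Omega^n_{q_1}\otimes^L_{q_2^{-1}\cD}q_2^{-1}\cO_Z\simeq q_1^{-1}\cO_Z[n]$. Evaluation therefore defines a $q_1^{-1}\cO_Z$-linear morphism
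\[
\alpha:\cK:=\Omega^n_{q_1}\otimes^L_{q_2^{-1}\cD}q_2^{-1}\cN\longrightarrow
\cK':=\Rhom_{\pOS}(q_2^{-1}F,q_1^{-1}\cO_Z)[n].
\]
Let us show that $\alpha$ is an isomorphism at any point $(x_1,x_o,s_o)$.

By the microlocal Bertini-Sard theorem \cite[Prop.\,8.3.12]{KS90}, the boundary of every small ball $B$ centred at $x_o$ is non-characteristic for $(\Char\cN)_{s_o}$. By compactness, it remains so for $s$ in a neighbourhood $V$ of $s_o$, which depends on $B$. Let $q_B:X\times B\times V\to X\times V$ be the restriction of $q_1$.

The complex $\cK$ is the de Rham complex of the family deduced from $\cN$ by the base change $Z\to S$. So $Rq_{B*}\cK$ has $\cO_Z$-coherent cohomology. The same holds for
\[Rq_{B*}\cK'\simeq\Rhom_{\pOS}(p^{-1}Rp_!F_{B\times V},\cO_Z)[-n].\]
After derived tensor product with the residue field of a point $(x,s)\in X\times V$, the morphism $Rq_{B*}\alpha$ becomes $R\Gamma(B,\cdot)$ applied to
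\[\Omega^n_X\otimes^L_{\cD_X}Li_s^*\cN\longrightarrow\Rhom(\Sol Li_s^*\cN,\C_X)[n].\]
This is the classical duality isomorphism for the holonomic complex $Li_s^*\cN$. By Nakayama's lemma, $Rq_{B*}\alpha$ is an isomorphism. Taking the germ at $(x_1,s_o)$, and then the limit over $B$, proves the claim.

Let $i:Z\to X\times X\times S$ be the diagonal. We have $i^!\Omega^n_{q_1}[n]=\cD^\infty$ and $q_1^!=q_1^{-1}[2n]$. Hence $i^!\alpha[n]$ is an isomorphism $\cN^\infty\simeq\Rhom_{\pOS}(F,\cO_Z)$. With $\cD$ in place of $\cN$, the same construction gives, up to a sign, the action of $\cD^\infty$ on $\cO_Z$ by integration of kernels. The morphism for $\cN$ is obtained from that one by applying $\otimes^L_\cD\cN$, so it is the natural morphism.\qed

\section{Sections of finite order}\label{S:2}
We embed $Q(\cN)$ in a sheaf of entire series modulo polynomials, and then apply Baire's theorem. The sheaf $\cE^\infty/\cE$ already appears in the Hartogs type theorems of \cite[Ch.\,I, \S2]{KK}. Baire's theorem is used as in Barlet's lemma on fibrewise moderate growth \cite[\S2.2]{MFS}.

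\subsection{Symbols with proper supports}
Let $\Delta=\Delta'\times\Delta''\subset\Omega$ be a polydisc in some linear coordinates $(y,y'')$, with $\Delta''$ the unit polydisc of $\C^c$. Let $q:\Delta\to\Delta'$ be the projection. By \eqref{E:symbols}, the sheaf $\cR:=R^cq_!(\cQ^\mu|_\Delta)$ is an $\cO_{\Delta'}$-module.

\begin{lemma}\label{L:Baire}
We have $R^jq_!(\cQ^\mu|_\Delta)=0$ for $j\ne c$. If $\gamma\in\Gamma(\Delta',\cR)$ is nonzero, then the set of $y\in\Delta'$ such that $\gamma_y\in\fm_y\cR_y$ is thin.
\end{lemma}

\begin{proof}
The germ at $y$ of $R^jq_!\cP^\infty$ is the inductive limit of the groups
\[H^j_{V\times K_r\times\C}(V\times\Delta''\times\C,\cO).\]
Here $V$ is a polydisc around $y$, and $K_r$ is the closed polydisc of radius $r<1$. Compute these groups with the Stein covering $\{|y''_i|>r\}_i$ of the complement of the support. They vanish for $j\neq c$. For $j=c$ one finds the space of Laurent series
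\[g=\sum_{m\ge0}\ \sum_{\alpha\in\mathbb N^c}g_{m,\alpha}(y)\,y''^{\,-\alpha-(1,\dots,1)}\,w^m\]
which converge on $V\times\{|y_i''|>r\text{ for all }i\}\times\C$. The same computation applies to $\cO_\Omega$, and $Rq_!$ commutes with direct sums. So $Rq_!\cP$ is also concentrated in degree $c$, where its germs are the series polynomial in $w$. This proves the vanishing, and shows that $\cR$ is the quotient of these two sheaves of series.

Let $g$ represent $\gamma$ on a polydisc $V$. For $l\geq 0$, let $V_l\subset V$ be the common zero set of the $g_{m,\alpha}$ with $m>l$. If $\gamma_y\in\fm_y\cR_y$, the value of $g$ at $y$ is polynomial in $w$, so $y\in\bigcup_lV_l$. There are two cases. Either $V_l=V$ for some $l$, and then $\gamma|_V=0$. Or $\bigcup_lV_l$ is thin, and then $\gamma$ vanishes on no nonempty open subset of $V$. Hence the support of $\gamma$ is open and closed. If $\gamma\ne0$, the second case occurs everywhere.
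\end{proof}

\subsection{An embedding lemma}
Transposition exchanges left and right modules, and preserves characteristic varieties and the action of $\cO_S$. In the proofs of this section we therefore take $\cN$ to be a \emph{right} module, so that $Q(\cN)=\cN\otimes_\cD\cQ$. For $\Lambda\subset T^*(Z/S)$ closed, conic and analytic, put
\[\widetilde\Lambda=\{(x,s,t,\eta,\zeta)\in\Omega\mid(x,s,\eta)\in\Lambda\}.\]

\begin{lemma}\label{L:embed}
Assume that $\cN\subset\ext^c_\cD(\cN',\cD)$, where $\cN'$ has a finite free resolution and $\Char\cN'\subset\Lambda$. Assume that $\dim\Delta''=c$ and that $q$ is proper and finite on $\widetilde\Lambda\cap\Delta$. Then $\cN\otimes_\cD\cQ^\mu$ is supported on $\widetilde\Lambda$, and for some $r$ there is an injection
\[q_*\bigl((\cN\otimes_\cD\cQ^\mu)|_\Delta\bigr)\hookrightarrow\cR^r\]
which commutes with multiplication by the coordinates of $S$.
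\end{lemma}

\begin{proof}
The resolution represents $\Rhom_\cD(\cN',\cQ^\mu)$ by a complex
\[C=\bigl[(\cQ^\mu)^{r_0}\to(\cQ^\mu)^{r_1}\to\cdots\bigr]\]
starting in degree $0$, whose differentials are $\cO_S$-linear. By flatness of $\cQ^\mu$,
\[\cN\otimes_\cD\cQ^\mu\subset\ext^c_\cD(\cN',\cD)\otimes_\cD\cQ^\mu=\cH^cC.\]
The cohomology of $C$ is supported on $\widetilde\Lambda$, because $\cE\otimes_\cD\cN'$ is. As $q$ is finite on this set, $q_*\cH^cC=\cH^c(Rq_!C)$. On the other hand, $Rq_!$ of each term of $C$ is concentrated in degree $c$, by Lemma \ref{L:Baire}. Hence $\cH^c(Rq_!C)=\ker(\cR^{r_0}\to\cR^{r_1})$.
\end{proof}

\subsection{Proof of Proposition \ref{P:Hartogs}}
Let $v$ be the class of $u$ in $Q(\cN)$. The assumption reads
\begin{equation}\label{E:null}
v_z\in\fm_{p(z)}^kQ(\cN)_z\quad\text{for all $z$ and all $k$.}
\end{equation}
We have to show that $v_{z_o}=0$.

\subsubsection*{Step one: reduction to a pure module}
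Let $\cN_1\subset\cN$ be coherent. The image of $v$ in $Q(\cN/\cN_1)$ satisfies \eqref{E:null}. Suppose that this image vanishes, so that $v$ is a section of $Q(\cN_1)$. Fix $z$ and write $\fm=\fm_{p(z)}$. The ring $\cD_z$ is Noetherian and $\fm$ is central, so the Artin-Rees lemma applies. Together with exactness of $Q$, it gives $k_0$ such that, at $z$,
\[\fm^kQ(\cN)\cap Q(\cN_1)=Q(\fm^k\cN\cap\cN_1)\subset\fm^{k-k_0}Q(\cN_1)\qquad(k\ge k_0).\]
Thus $v$ satisfies \eqref{E:null} in $Q(\cN_1)$. By induction on the length of a filtration, we may assume that $\cN$ is pure at $z_o$, of some codimension $c$.

\subsubsection*{Step two: the pure case}
Take $\Lambda,h,T,s',s''$ as in Lemma \ref{L:finite}, and put $y=(h(x,\eta),s',t,\zeta)$. The number of coordinates needed to complete $y$ to a coordinate system on $\Omega$ is $n+d_S-e=c$. The map $y$ is finite on $\widetilde\Lambda$ at $\omega_o$. By \eqref{E:pure}, Lemma \ref{L:embed} applies to a suitable small polydisc $\Delta$ centred at $\omega_o$. Let $\gamma\in\Gamma(\Delta',\cR^r)$ be the image of $v$.

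Fix $y\in\Delta'$, with $s'$-component $a$, and let $I\subset\cO_S$ be generated by the components of $s'-a$. Let $\omega\in q^{-1}(y)\cap\widetilde\Lambda$ lie above $z\in Z$. Since $T\cap\{s'=a\}$ is finite, $\cN/I\cN$ is supported, near $z$, on the fibre of $p$ through $z$. Hence $\fm_{p(z)}^k\cN_z\subset I\cN_z$ for large $k$, and \eqref{E:null} gives $v_z\in IQ(\cN)_z$.

The germ at $y$ of the direct image in Lemma \ref{L:embed} is the direct sum of the germs at the finitely many points $\omega$. Therefore $\gamma_y\in\fm_y\cR^r_y$. This holds for every $y$, so $\gamma=0$ by Lemma \ref{L:Baire}. Thus $v$ maps to zero in $\cN_{z_o}\otimes_\cD\cQ^\mu_{\omega_o}$, and $v_{z_o}=0$ by Lemma \ref{L:summand}.\qed

\subsection{Torsion-free modules}
\begin{proposition}\label{P:tf}
Let $\cN$ be holonomic and torsion-free, and let $v$ be a section of $Q(\cN)$ near $z_o$. Then $v_{z_o}=0$ in each of the following cases.
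\begin{enumerate}
\item The set $\Sigma$ of those $s$ for which $v$ maps to zero in $Q(\cN/\fm_s\cN)$ is not thin in any neighbourhood of $s_o$.
\item The module $\cN$ has fixed singularities, and $v_{(x_o,s)}=0$ for points $s$ arbitrarily close to $s_o$.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $\cN$ is pure with $e=d_S$. In Step two above we thus have $s'=s$ and $\Delta'=\Delta_1\times V$, with $V$ a polydisc around $s_o$. Again it suffices to show that $\gamma=0$.

(1) We have $\gamma_y\in\fm_y\cR_y^r$ for $y\in\Delta_1\times(\Sigma\cap V)$. By Lemma \ref{L:Baire} it is enough to see that this set is not thin. Suppose it were covered by countably many submanifolds $Y_i$ of positive codimension. For $s\in\Sigma\cap V$, Baire's theorem would give an index $i$ and a polydisc $U_1\times V_1$, taken from a countable basis, in which $Y_i$ is closed and such that $s\in V_1$ and $U_1\times\{s\}\subset Y_i$. For given $i,U_1,V_1$, the last condition defines a proper analytic subset of $V_1$. So $\Sigma\cap V$ would be thin.

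(2) Let $\Char\cN\subset\Lambda=\Lambda_X\times S$ with $\Lambda_X$ Lagrangian. Fix a polydisc $U\times V$ around $z_o$ on which $v$, the embedding \eqref{E:pure} and a resolution of $\cN'$ are defined. By assumption, $v$ vanishes on a nonempty open set $U'\times V'\subset U\times V$ with $x_o\in U'$. Since $\Lambda$ is a product, we can choose $\Delta$ above $U'\times V$, with all of $V$ as its factor in $S$. Then $\gamma$ vanishes on $\Delta_1\times V'$, so $\gamma=0$.
\end{proof}

\begin{remark}
In Proposition \ref{P:Hartogs} it is not enough to assume that each module $\cN/\fm_s\cN$ is holonomic. Take $\cN=\cD/\cD(s\partial_x-1)$ on $\C\times\C$. Every $A\otimes\cN$ is $\cO$-coherent, so it equals $(A\otimes\cN)^\infty$. But the class of $\sum_k\partial_x^k/k!^2$ is not in $\cN$, since this operator multiplies $e^{x/s}$ by a function with an essential singularity at $s=0$.
\end{remark}

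\section{Stokes $S$-complexes}\label{S:3}

\subsection{A reminder on enhanced ind-sheaves}
Let $\rE(\IC_Z)$ be the category of enhanced ind-sheaves of \cite{DK16}. It is a quotient of the derived category of ind-sheaves on the bordered space $Z\times\R_\infty$. The category $\rE(\pOS)$ is formed from ind-sheaves with an action of $\pOS$, by killing the complexes which vanish in $\rE(\IC_Z)$ (cf.\ \cite[\S4.10]{DK16}). In particular, forgetting the action is conservative.

Let $\OEZ$ be the enhanced ind-sheaf of tempered holomorphic functions. We write $\Sol_Z$ and $\SolE_Z$ for the absolute solution functors on $\cD_Z$-modules. The sheafification functor $\sh:\rE(\IC_Z)\to\rD(\C_Z)$ of \cite{DK21} is local on $Z$, is compatible with ring actions, and sends $\OEZ$ to $\cO_Z$. Hence $\sh\SolE\cN\simeq\Sol\cN$ for $\cN$ with coherent cohomology.

For $\cL\in\rD_\hol(\cD_Z)$, the natural morphisms
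\begin{align}
\cL&\longrightarrow\Rhom^{\mathrm E}(\SolE_Z\cL,\OEZ),\label{E:DK}\\
\cD_Z^\infty\otimes_{\cD_Z}\cL&\longrightarrow\Rhom(\Sol_Z\cL,\cO_Z)\label{E:KK}
\end{align}
are isomorphisms, by \cite[Th.\,9.5.3]{DK16} and \cite[Th.\,1.4.9]{KK} respectively. The first one implies that $\SolE_Z$ is fully faithful on $\rD_\hol(\cD_Z)$. On $\cH^0$, the functor $\sh$ induces a map from the target of \eqref{E:DK} to that of \eqref{E:KK}. By naturality, this map is the inclusion of $\cH^0\cL$ in $\cD_Z^\infty\otimes_{\cD_Z}\cH^0\cL$.

\subsection{The functors $\Sol^\St$ and $\RH^\St$}
For $F\in\rD(\pOS)$ and an Artinian point $A$, put $F_A=\Rhom_{\pOS}(p^{-1}A,F)$. There is a natural morphism $F_A\to F$. For $A=\cO_S/\fm_s$ one has $F_A\simeq Li_s^*F[-d_S]$.

\begin{definition}\label{D:St}
A \emph{Stokes $S$-complex} $(F,K)$ consists of an object $F\in\rD(\pOS)$ and, for each Artinian point $A$, of an object $K_A\in\rE(\IC_Z)$ with an isomorphism $\sh K_A\simeq F_A$ in $\rD(\C_Z)$.

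Given $(F,K)$ and $(F',K')$, a morphism $\varphi:F\to F'$ in $\rD(\pOS)$ \emph{respects the Stokes structures over $A$} if $\varphi_A$ is the sheafification of some morphism $K_A\to K'_A$. The morphisms of Stokes $S$-complexes are those $\varphi$ which do so for all $A$.
\end{definition}

\begin{definition}
A local section $u$ of $\cH^0\Rhom_{\pOS}(F,\cO_Z)$ is \emph{tempered over $A$} if its image in $\cH^0\Rhom(F_A,\cO_Z)$ comes locally, by sheafification, from $\cH^0\Rhom^{\mathrm E}(K_A,\OEZ)$. We denote by $\RH^\St(F,K)$ the sheaf of sections which are tempered over every $A$.
\end{definition}

Since $\cD$ acts on $\OEZ$, the sheaf $\RH^\St(F,K)$ is a $\cD$-module. If $u$ is tempered over $A$ and $\varphi$ respects the Stokes structures over $A$, then $u\circ\varphi$ is tempered over $A$. So $\RH^\St$ is a contravariant functor.

An object $E\in\rE(\pOS)$ defines functorially a Stokes $S$-complex, by
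\begin{equation}\label{E:functor}
F=\sh E,\qquad K_A=\Rhom_{\pOS}(p^{-1}A,E).
\end{equation}
Here $\sh K_A\simeq F_A$ because $A$ is perfect over $\cO_S$. For a holonomic module $\cN$, we define $\Sol^\St\cN$ by taking $E=\SolE\cN$. Explicitly, $F=\Sol\cN$ and
\[F_A=\Sol_Z\cL_A,\quad K_A=\SolE_Z\cL_A,\quad\text{where }\cL_A=\cD_Z\otimes_\cD(p^{-1}A\otimes^L_{\pOS}\cN).\]
If $A$ is supported at $s$, the cohomology modules of $A\otimes^L\cN$ are subquotients of powers of $\cN$, supported on $p^{-1}(s)$. So $\Char\cL_A$ lies in the inverse image of $(\Char\cN)_s$ in $T^*Z$, which has dimension $\le n+d_S$. Hence $\cL_A\in\rD_\hol(\cD_Z)$.

\begin{lemma}\label{L:tempered}
Identify $\cN^\infty$ with $\cH^0\Rhom_{\pOS}(\Sol\cN,\cO_Z)$ by Proposition~\ref{P:infty}. A section $u$ of $\cN^\infty$ is tempered over $A$ if and only if its image in $Q(A\otimes\cN)$ is zero.
\end{lemma}

\begin{proof}
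We have $\cH^0\cL_A=\cD_Z\otimes_\cD(A\otimes\cN)$. Through \eqref{E:KK}, restriction to $F_A$ becomes a map
\[\cN^\infty\longrightarrow\cD_Z^\infty\otimes_\cD(A\otimes\cN).\]
This is the natural map, since it is $\cD^\infty$-linear and agrees with the natural map on $\cN$. By \eqref{E:DK}, $u$ is tempered over $A$ if and only if its image in $(\cD_Z^\infty/\cD_Z)\otimes_\cD(A\otimes\cN)$ vanishes. By Lemma \ref{L:summand}, $Q(A\otimes\cN)$ injects into this sheaf.
\end{proof}

\section{Proof of the main results}\label{S:4}

\subsection{Proof of Theorem \ref{T:main} and of its corollaries}
By Lemma \ref{L:tempered}, $\RH^\St(\Sol^\St\cN)$ consists of the sections of $\cN^\infty$ which satisfy the assumption of Proposition \ref{P:Hartogs}. It is therefore equal to $\cN$, which proves $(*)$.

Adjunction and Proposition \ref{P:infty} give
\begin{align*}
\Hom_{\pOS}(\Sol\cN,\Sol\cM)&\simeq\Hom_\cD\bigl(\cM,\Rhom_{\pOS}(\Sol\cN,\cO_Z)\bigr)\\
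&\simeq\Hom_\cD(\cM,\cN^\infty).
\end{align*}
Here $\varphi$ corresponds to $\psi:m\mapsto m\circ\varphi$, where a local section $m$ of $\cM$ is regarded as a morphism $\Sol\cM\to\cO_Z$. For $f:\cM\to\cN$, the morphism $\Sol f$ corresponds to $f$ itself. So $\Sol^\St$ is faithful.

Let $\overline\psi:\cM\to Q(\cN)$ be induced by $\psi$. Then $\varphi$ comes from $\Hom_\cD(\cM,\cN)$ if and only if $\overline\psi=0$. Every section $m$ is tempered over every $A$. So, if $\varphi$ respects the Stokes structures over $A$, then $\overline\psi(m)$ maps to zero in $Q(A\otimes\cN)$, by Lemma \ref{L:tempered}. If this holds for all $A$, Proposition \ref{P:Hartogs} gives $\overline\psi=0$. This proves $(**)$.

If $\cN$ is torsion-free, reduced points suffice, by Proposition \ref{P:tf}(1). Assume moreover that $\cN$ has fixed singularities, that $S$ is connected, and that $\varphi$ respects the Stokes structures over the points of a set $\Sigma$ which is not thin. Since $S$ has a countable basis, there is a point $s_1$ such that $\Sigma$ is not thin in any neighbourhood of $s_1$. For $x_o\in X$, consider the set of $s$ such that the germ of $\overline\psi$ at $(x_o,s)$ is zero. It is open, because $\cM$ is locally finitely generated. Apply Proposition \ref{P:tf} to the images of local generators of $\cM$: by (1) the set contains $s_1$, and by (2) it is closed. Hence $\overline\psi=0$.\qed

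\begin{proof}[Proof of Corollary \ref{C:twistor}]
The modules underlying mixed twistor $\cD$-modules \cite{Mo} are $\cO_S$-flat and holonomic with fixed singularities (cf.\ \cite[\S4.2]{MFS}). The thin subsets of $\C^*$ are the countable ones. So Theorem \ref{T:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:enhanced}]
By $(*)$, the composition of \eqref{E:functor} with $\RH^\St$ is a left quasi-inverse. A morphism which lifts to the enhanced solution complexes is a morphism of Stokes $S$-complexes, so the last assertion follows from $(**)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:counter}}
Put $\vartheta=x\partial_x$ and $P=x\vartheta^2+s\vartheta-1$. The principal symbol of $P$ is $x^3\xi^2$, so $\cM=\cD/\cD P$ is torsion-free with fixed singularities. In the variable $1/x$, this is the classical degeneration of Kummer's equation to Bessel's. For $s\neq0$ it has the formal exponent $1/s$ at $x=0$, which is an integer at the points $z_k=(0,1/k)$, $k\ge1$.

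Each $z_k$ will carry an extension class of $\cB$ by $\cM$. Only finite sums of these classes exist in $\rD(\cD)$, whereas an infinite sum exists in $\rE(\pOS)$.

Put $\sigma_k=s-1/k$, $\cM_k=\cM/\sigma_k\cM$ and $\cB_k=\cB/\sigma_k\cB$. Let $\pi_k:\cM[1]\to\cM_k[1]$ and $\varpi_k:\cB\to\cB_k$ be the projections.

\subsubsection*{Step one: the algebraic side}
A morphism $g:\cB\to\cM[1]$ defines a section $[g]$ of $\ext^1_\cD(\cB,\cM)=\cM/x\cM$, and similarly with $\cM_k$ in place of $\cM$. The module $\cD/x\cD$ is $\cO_S$-free on the classes $e_j$ of $\partial_x^j/j!$. From $Px^j=(sj-1)x^j+j^2x^{j+1}$ we get
\[e_jP=(sj-1)e_j+(j-1)^2e_{j-1}\qquad(e_{-1}=0).\]
Each $sj-1$ is a unit at $s=0$, so the germ of $\cM/x\cM$ at the origin is zero. Hence $[g]$ vanishes near the origin, and
\begin{equation}\label{E:finite}
\text{for every $g:\cB\to\cM[1]$, we have $[\pi_kg]=0$ for $k\gg0$.}
\end{equation}

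Define $b_{kk}=1$ and $b_{kj}=kj^2b_{k,j+1}/(k-j)$ for $0\le j<k$. Then $0\le b_{kj}\le k^{3k}$. Put $L_k=\sum_{j\le k}b_{kj}\partial_x^j/j!$. The recursion says that $\sum_jb_{kj}e_jP$ vanishes at $s=1/k$. Thus there is $R_k\in\cD$ with
\begin{equation}\label{E:LP}
L_kP=xR_k+\sigma_kL_k\vartheta.
\end{equation}
This relation defines a chain map from the Koszul resolution $\cD\to\cD^2\to\cD$ of $\cB_k$ to the complex $\cD\xrightarrow{\,\cdot P\,}\cD$ placed in degrees $-2,-1$. It is given by $L_k$ in degree $-2$ and, up to signs, by $(L_k\vartheta,R_k)$ in degree $-1$. Let $h_k:\cB_k\to\cM[1]$ be this morphism, and put $g_k=h_k\varpi_k$. Then $[g_k]$ is the class of $\pm L_k\vartheta$.

At $s=1/k$, the operator $P$ kills a formal series $f=x^k+O(x^{k+1})$. The linear form $R\mapsto(Rf)(0)$ on $\cM_k/x\cM_k$ takes the value $k$ on $L_k\vartheta$. Therefore
\begin{equation}\label{E:nonzero}
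[\pi_kg_k]\ne0\quad\text{for all }k\ge1.
\end{equation}

\subsubsection*{Step two: the infinite sum}
We use the notation of the appendix. Let $\cT$ stand for either of the quasi-isomorphic complexes $\cT(\cC)$ and $\cT(\Dbt)$; it represents $\OEZ[-1]$. For $\cN=\cM,\cB,\cB_k$, let $\cT_\cN$ be obtained by applying $\Hom_\cD(\cdot,\cT)$ to the standard free resolution of $\cN$; it represents $\SolE\cN[-1]$. For instance, $\cT_\cM$ is the total complex of $P:\cT\to\cT$.

Lemmas \ref{L:A2} and \ref{L:A3} provide $\cO_S$-linear chain maps
\begin{equation}\label{E:zigzag}
\cT(\cC)\longrightarrow\cT(\cC_0)\xleftarrow{\ \sim\ }\cT_\hol\xrightarrow{\ \lambda\ }[\cG^0\to\cG^1]\xleftarrow{\ \sim\ }\cG,
\end{equation}
where $\lambda(f)=\bigl((L_kf)(z_k,t)\bigr)_{k\ge1}$. The first two maps are $\cD$-linear, and $\lambda P=0$ by \eqref{E:LP}. Applying $\lambda$ to the target of $P$, we obtain a morphism
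\[\alpha:\cT_\cM[-1]\longrightarrow\cG[-2]\]
in the derived category of subanalytic sheaves with an action of $\pOS$.

Let $\delta_{z_k}$ be the Dirac measure at $z_k$. To $(a_k)\in\cG(W)$ we associate
\[\sum_{k\ge1}\exp(-e^k)\,a_k(t)\,\delta_{z_k}\,d\bar x\wedge d\bar s.\]
By Lemma \ref{L:A3}(2), $\sum_k\exp(-e^k)\sup|a_k|$ is finite. So this sum is a current on $W$ which extends to a tempered current on $Z\times\R$. On $W$ it is killed by $\overline\partial$, by $\partial_t-1$ and by $x$. Placing it in the source of $x:\cT\to\cT$, we obtain an $\cO_S$-linear chain map $\beta:\cG[-2]\to\cT_\cB$. The composition $\beta\alpha$ gives a morphism
\[\theta:\SolE(\cM[1])\longrightarrow\SolE\cB\quad\text{in }\rE(\pOS).\]

\subsubsection*{Step three: the terms of $\theta$}
We claim that there are constants $\mu_k\ne0$ such that
\begin{equation}\label{E:terms}
\theta\circ\SolE(\pi_k)=\mu_k\SolE(\pi_kg_k).
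\end{equation}

Write $\cG=\cG_k\oplus\cG'_k$, separating the $k$-th term of a sequence from the others. Let $\alpha_k,\beta_k$ be the components of $\alpha,\beta$ on $\cG_k$. The function $\sigma_k$ acts invertibly on $\cG'_k$ and by zero on $\SolE\cM_k$. Hence $\cG'_k$ does not contribute to $\theta\circ\SolE(\pi_k)$. It remains to show that $\beta_k\alpha_k=\mu_k\SolE(g_k)$.

The sheaf $\cG_k$ consists of the tempered solutions of $\partial_t-1$ on $\{z_k\}\times\R$. Its endomorphisms are scalars. In $\rE(\IC_Z)$ it is nonzero, being a shift of the constant enhanced ind-sheaf on $\{z_k\}$.

In \eqref{E:zigzag}, replace $\lambda$ by the evaluation $f\mapsto f(z_k,t)$, which kills the multiples of $x$ and of $\sigma_k$. Applied to the last term of the Koszul complex $\cT_{\cB_k}$, this defines $\varepsilon:\cT_{\cB_k}\to\cG_k[-2]$. Since $\delta_{z_k}$ is killed by $x$ and $\sigma_k$, the formula for $\beta_k$ defines a map $\beta':\cG_k[-2]\to\cT_{\cB_k}$ into the first term. By construction,
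\[\alpha_k=\pm\,\varepsilon\circ\SolE(h_k),\qquad\beta_k=\SolE(\varpi_k)\circ\beta'.\]

The composition $\varepsilon\beta'$ is defined before passing to the enhanced category. It is thus an endomorphism of the sheaf $\cG_k$, that is, a scalar $\mu$. To see that $\mu\ne0$, take ordinary germs at a point $(z_k,t)$. There $\cT_{\cB_k}$ computes $\ext^2_{\cO_Z}(\C_{z_k},\cO_Z)\simeq\C$, the map $\varepsilon$ is an isomorphism, and $\delta_{z_k}d\bar x\wedge d\bar s$ is a generator by Cauchy's formula.

So $\mu^{-1}\beta'\varepsilon$ is a nonzero idempotent endomorphism of $\cT_{\cB_k}$ in $\rE(\IC_Z)$. The $\cD_Z$-module $\cD_Z\otimes_\cD\cB_k$ is the simple module supported at $z_k$. By \eqref{E:DK}, the ring of endomorphisms in question is $\C$, and the idempotent is the identity. Hence $\varepsilon$ is invertible in $\rE(\IC_Z)$, and therefore in $\rE(\pOS)$. In the latter category we get $\beta'\varepsilon=\mu$. This proves \eqref{E:terms}, with $\mu_k=\pm\mu$.

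\subsubsection*{End of the proof}
Suppose that $\SolE$ has a left quasi-inverse on $\rD_\hol(\cD)$. It sends $\theta$ to a morphism $g:\cB\to\cM[1]$. By \eqref{E:terms}, $\pi_kg=\mu_k\pi_kg_k$ for all $k$. This contradicts \eqref{E:finite} and \eqref{E:nonzero}.

Suppose now that $\theta=\SolE(g)$ for some $g$. By \eqref{E:terms}, $\SolE$ kills $g'=\pi_kg-\mu_k\pi_kg_k$. The morphism \eqref{E:DK} is natural in $\cL\in\rD(\cD_Z)$, and it is invertible for the holonomic complex $\cD_Z\otimes_\cD\cM_k[1]$. Hence $\cD_Z\otimes_\cD g'=0$. The cokernel of $x$ on $\cD_Z\otimes_\cD\cM_k$ is $\bigoplus_{j\ge0}\partial_s^j\otimes(\cM_k/x\cM_k)$, so $[g']=0$. For large $k$ this again contradicts \eqref{E:finite} and \eqref{E:nonzero}.\qed

\appendix
\section{Tempered functions along a sequence of fibres}
Here $Z=\C_x\times\C_s$. The letter $W$ denotes an open subset of $Z\times\R_t$ which is subanalytic and relatively compact in $Z\times\mathbb P^1(\R)$. Let $\cC(W)$ and $\Dbt(W)$ be the spaces of tempered smooth functions and of tempered distributions on $W$.

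We work with presheaves in $W$, and keep the same letters for the associated subanalytic sheaves; recall that sheafification is exact. A function of $s$ which is holomorphic near the closure of the projection of $W$ acts on all the spaces below, and all maps commute with this action.

Let $\cT(\cF)$ be the Koszul complex of $(\partial_{\bar x},\partial_{\bar s},\partial_t-1)$ acting on $\cF$, placed in degrees $0$ to $3$. By \cite[\S8]{DK16}, $\OEZ$ is represented by $\cT(\Dbt)[1]$.

\begin{lemma}\label{L:A1}
The inclusion $\cT(\cC)\to\cT(\Dbt)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $\tau=t+iv$ and $U=W\times\{0<v<1\}\subset Z\times\C_\tau$. The Dolbeault complexes of $U$ with coefficients in tempered smooth functions and in tempered distributions are quasi-isomorphic \cite[\S7.3]{KS01}. So are the cones of $\partial_\tau-1$ on them. After a linear change of operators and conjugation by $e^{iv}$, these cones are, up to a shift, the Koszul complexes of $(\partial_{\bar x},\partial_{\bar s},\partial_t-1,\partial_v)$. For both kinds of coefficients, $\partial_v$ is onto on $U$, and its kernel is the corresponding space on $W$.
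\end{proof}

Put $W_0=\{(s,t)\mid(0,s,t)\in W\}$. Let $\cC_0(W)$ be the inductive limit of the $\cC(W')$, where $W'$ runs over the subanalytic open neighbourhoods of $\{0\}\times W_0$. Let $\rho\le1$ be the truncated distance to the complement of $W_0$ in $\C\times\mathbb P^1(\R)$. By \L ojasiewicz's inequality, the tubes $\{|x|<\epsilon\rho^N\}$ are cofinal among the $W'$.

Let $\cC_\hol$ be the kernel of $\partial_{\bar x}$ on $\cC_0$, and let $\cT_\hol$ be the Koszul complex of $(\partial_{\bar s},\partial_t-1)$ on $\cC_\hol$.

\begin{lemma}\label{L:A2}
The inclusion $\cT_\hol\to\cT(\cC_0)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We show that $\partial_{\bar x}$ is onto on $\cC_0(W)$. Let $\tilde\rho$ be a regularized distance on $W_0$: it is smooth, comparable to $\rho$, and its derivatives are bounded by powers of $1/\rho$. Let $\chi$ be a test function on the unit disc, equal to $1$ near $0$, and let $f\in\cC(W')$. For $\epsilon$ small and $N$ large, $\chi(x/\epsilon\tilde\rho^N)f$ extends by zero to a smooth function on $\C\times W_0$. This function has bounded support in $x$, and each of its derivatives is bounded by a power of $1/\rho$. Its convolution in $x$ with $1/\pi x$ satisfies bounds of the same kind. On a smaller tube, that convolution solves $\partial_{\bar x}g=f$.
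\end{proof}

For $k\geq1$, the set $W_k=\{t\mid(1/k,t)\in W_0\}$ is a finite union of open intervals. Put
\[\rho_k(t)=\min\bigl(\operatorname{dist}(t,\R\smallsetminus W_k),\,1/(1+|t|)\bigr).\]
Let $\cG^1(W)$ be the space of sequences $(a_k)_{k\ge1}$, where $a_k$ is a tempered smooth function on $W_k$, such that for some $N$
\begin{equation}\label{E:growth}
|a_k(t)|\le\exp(Nk^N)\,\rho_k(t)^{-Nk}\qquad(k\ge1,\ t\in W_k).
\end{equation}
Put $\cG^0=\{a\in\cG^1\mid(\partial_t-1)a\in\cG^1\}$, and let $\cG$ be the kernel of $\partial_t-1$ on $\cG^0$.

\begin{lemma}\label{L:A3}\leavevmode
\begin{enumerate}
\item The map $\partial_t-1:\cG^0(W)\to\cG^1(W)$ is onto.
\item If $(a_k)\in\cG(W)$, then $\sup|a_k|\le\exp(Nk^N)$ for some $N$ and all $k$.
\item Let $L_k=\sum_{j\le k}b_{kj}\partial_x^j/j!$, with $|b_{kj}|\le k^{3k}$. Then $\lambda(f)=((L_kf)(0,1/k,t))_k$ maps $\cC_\hol$ to $\cG^0$. Extended by zero on the terms containing $d\bar s$, it is a chain map $\cT_\hol\to[\cG^0\to\cG^1]$.
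\end{enumerate}
\end{lemma}

\begin{proof}
For a component $J=(t_-,t_+)$ of $W_k$, put $t_J=t_+-\min(1,(t_+-t_-)/2)$ if $t_+<\infty$, and $t_J=+\infty$ otherwise.

(1) Given $(a_k)$ satisfying \eqref{E:growth}, define on $J$
\[\tilde a_k(t)=\int_{t_J}^te^{t-v}a_k(v)\,dv.\]
For $v$ between $t$ and $t_J$, we have $v\ge t-1$ and $\rho_k(v)\ge\rho_k(t)/(1+|v-t|)$. So $|\tilde a_k(t)|$ is at most the right-hand side of \eqref{E:growth} multiplied by
\[\int_{-1}^\infty e^{-r}(1+|r|)^{Nk}\,dr\le\exp(N'k^2).\]
Moreover $(\partial_t-1)\tilde a_k=a_k$, so the derivatives of $\tilde a_k$ are tempered too. Hence $(\tilde a_k)\in\cG^0(W)$.

For (2) and (3) we use two properties of globally subanalytic functions (cf.\ \cite[\S4]{DM}). A positive function of $s\in(0,1]$ lies, for small $s$, between $s^N$ and $s^{-N}$ for some $N$. In a family, the exponent in \L ojasiewicz's inequality can be chosen independently of the parameter. We apply the first property to the lengths and the finite endpoints of the components of the slices of $W_0$, and both properties to the restriction of $\rho$ to these slices. This gives $\epsilon>0$ and $N$ such that, for all $k$,
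\begin{equation}\label{E:Loj}
\rho_k(t_J)\ge\epsilon k^{-N}\ \text{ if }t_J<\infty,\qquad\rho(1/k,t)\ge\epsilon k^{-N}\rho_k(t)^N\ \text{ on }W_k.
\end{equation}

(2) On $J$ we have $a_k=c_Je^t$. If $t_+=\infty$, temperedness forces $c_J=0$. Otherwise $\sup_J|a_k|\le e\,|a_k(t_J)|$, and we conclude by \eqref{E:growth} and the first inequality in \eqref{E:Loj}.

(3) An element $f\in\cC_\hol(W)$ is holomorphic in $x$ and bounded by $C\rho^{-N}$ on some tube $\{|x|\le\epsilon\rho^N\}$, with $\epsilon\le1$. The Cauchy inequalities give
\[|(L_kf)(0,1/k,t)|\le C(k+1)\,k^{3k}\epsilon^{-k}\rho(1/k,t)^{-N(k+1)}.\]
By the second inequality in \eqref{E:Loj}, $\lambda(f)$ satisfies \eqref{E:growth}. The same applies to $(\partial_t-1)f$, and $\lambda$ commutes with $\partial_t$.
\end{proof}

\end{document}
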